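\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,esint}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\haus}{\mathscr{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\res}{\mathbin{\llcorner}}
\DeclareMathOperator{\RCD}{RCD}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\cov}{cov}

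\begin{document}

\title[Boundary regularity without neck regions]{Boundary regularity under lower Ricci bounds, without neck regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the $\eps$-regularity theorem of Bru\`e, Naber and Semola for the boundary of a noncollapsed $\RCD(K,N)$ space. The theorem says that a ball which is Gromov--Hausdorff close to a Euclidean half ball has a biH\"older chart onto an open subset of $\R^N_+$, and that its boundary part is rectifiable with almost Euclidean measure.

The proof uses no neck regions, no local splitting theorem and no Reifenberg theorem. One Vitali covering produces boundary points and controls their measure. The chart comes from $N-1$ harmonic functions and one solution of a Dirichlet problem, through a single compactness lemma. The global structure, volume estimates and stability of the boundary then follow in a few paragraphs.
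\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper gives a simpler proof of the theorems of Bru\`e, Naber and Semola \cite{BNS22} on the boundary of a general noncollapsed $\RCD(K,N)$ space. The statements are theirs, and are of two kinds:
\begin{itemize}
\item a local $\eps$-regularity theorem for balls close to a half ball;
\item global theorems on the structure and the stability of the boundary.
\end{itemize}
We recall the setting, state these results, and explain where our argument departs from the original one.

The $\RCD(K,N)$ condition \cite{AGS14,G15} is the Riemannian version of the curvature-dimension condition of Sturm and Lott--Villani \cite{S06,LV09}. Following De Philippis and Gigli \cite{DPG18}, such a space is called \emph{noncollapsed} if its measure is $\haus^N$. This class contains the noncollapsed Ricci limits of Cheeger and Colding \cite{CC97}. It also contains manifolds with convex boundary and a lower Ricci bound.

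\subsection{The top singular stratum}

A point is \emph{regular} if all its tangent cones are $\R^N$. The other points form the singular set $\cS=\cS^{N-1}$, and $\cS^{N-2}$ consists of the points where no tangent cone splits $\R^{N-1}$. We write
\[
\partial^*X:=\cS^{N-1}\setminus\cS^{N-2},\qquad \partial X:=\overline{\partial^*X}.
\]
This notion of boundary comes from \cite{DPG18}. By a topological argument, Cheeger and Colding showed that it is empty for noncollapsed limits of manifolds without boundary. Kapovitch and Mondino \cite{KM21} extended this to limits of $\RCD$ spaces that are topological manifolds. The general theory was established in \cite{BNS22}.

\subsection{The $\eps$-regularity theorem}

Let $\R^N_+=\{y_N\ge0\}$, and let $B_r^+(y)$ denote its balls. Gromov--Hausdorff distances between balls are pointed at the centers. For $N\ge 2$ this makes no difference below, because the center of a half ball is determined by its metric. The main result is \cite[Theorem 1.2]{BNS22}.

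\begin{theorem}[$\eps$-regularity]\label{thm:main}
For every integer $N\ge1$ and every $\eps>0$ there is $\delta=\delta(N,\eps)>0$ with the following property. Suppose that $(X,\dist,\haus^N)$ is $\RCD(-\delta(N-1),N)$ and
\[
\dist_{GH}\big(B_{16}(p),B^+_{16}(0)\big)<\delta .
\]
Then $\partial X$ meets $B_1(p)$, and:
\begin{itemize}
\item[(i)] for all $x\in\partial X\cap B_1(p)$ and $0<r<1$,
\[
(1-\eps)\omega_{N-1}r^{N-1}\le\haus^{N-1}(\partial X\cap B_r(x))\le(1+\eps)\omega_{N-1}r^{N-1};
\]
\item[(ii)] $\partial X\cap B_1(p)$ is $(N-1)$-rectifiable;
\item[(iii)] there is a map $F:B_1(p)\to\R^N_+$, with $|F(p)|\le\eps$ and with $F(p)=0$ if $p\in\partial X$, such that
\begin{itemize}
\item[(a)] $(1-\eps)\dist(x,y)^{1+\eps}\le|F(x)-F(y)|\le C(N)\dist(x,y)$ on $B_1(p)$;
\item[(b)] $\partial\R^N_+\cap B^+_{1-2\eps}(0)\subset F(\partial X\cap B_1(p))=\partial\R^N_+\cap F(B_1(p))$;
\item[(c)] $F$ is a homeomorphism onto an open subset of $\R^N_+$;
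\item[(d)] $B^+_{1-2\eps}(0)\subset F(B_1(p))$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{remark}
In \cite{BNS22} the normalization $F(p)=0$ is stated with no condition on $p$. By (b) and (c) it is possible only when $p\in\partial X$. The hypothesis does not force this, as one sees by taking $p\in\R^N_+$ slightly above the boundary.
\end{remark}

The proof in \cite{BNS22} is the only earlier one we know. It begins with a local splitting theorem and a transformation theorem. It then proves existence, structure and decomposition theorems for neck regions, in the manner of \cite{JN21,CJN21}. The resulting global measure bound is used to carry closeness to the half space down to all scales. Finally the chart is built from a Whitney regularization of the distance to $\partial X$, with the help of the metric Reifenberg theorem and invariance of domain. Our proof of Theorem \ref{thm:main} quotes none of these results. It has three steps.

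\smallskip
\emph{Boundary points can be found one at a time.} Let $u$ be a harmonic approximation of the first $N-1$ coordinates. We cover the balls on which its Hessian concentrates, and discard the values of $u$ near their images. Over each remaining value, halving the radius repeatedly leads to a boundary point. The weighted maximal function estimate behind this comes from \cite{CN15,JN21,BPS23} and also drives \cite[Section 4]{BNS22}. The selection of good values is in the spirit of the slicing theorem of \cite{CN15}. Since we follow one value at a time, no coherent family of centers and radii has to be constructed.

\smallskip
\emph{One boundary point is enough for rigidity.} An $\RCD(0,N)$ space with asymptotic volume ratio $1/2$ and with a point of $\partial^*X$ is a half space; compare \cite[Lemma 6.5 and Theorem 8.2]{BNS22}. We blow up at the first scale where closeness to the half space fails, and apply the first step to the limit itself. So we never pass boundary points to a limit, which is what requires an a priori upper measure bound in \cite{BNS22}. Parts (i) and (ii) then follow by summing a geometric series.

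\smallskip
\emph{The last coordinate can be harmonic too.} We take $b$ harmonic off $\partial X$ and zero on $\partial X$, like the normal coordinate in the boundary harmonic charts of smooth manifolds \cite{AKKLT04}. Blow-ups of $\Phi=(u,b)$ reflect to Euclidean harmonic maps. A compactness iteration, of the kind used in \cite{AL87}, then shows both that $\Phi$ is biH\"older and that it is onto a half ball. This iteration plays the role of the transformation theorems of \cite{CN15,CJN21,BNS22,HH22}, from which we take the idea of renormalizing by a matrix at every scale. We do not prove that $b$ is Lipschitz. A power $b^a$ with $a$ slightly above $1$ is Lipschitz, however, and $F=(u,b^a)$ is the chart. Reflection is used only in the limit; whether the double of $X$ is $\RCD$ remains open \cite{PPV26}.

\subsection{Structure of the boundary}

The global structure theorem is \cite[Theorem 1.4]{BNS22}. We deduce it from the local theory by compactness, with no decomposition theorem.

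\begin{theorem}[Boundary structure]\label{thm:structure}
Let $(X,\dist,\haus^N)$ be $\RCD(-(N-1),N)$, with $\haus^N(B_1(p))>v>0$. Then:
\begin{itemize}
\item[(i)] $\partial X$ is $(N-1)$-rectifiable, and $\haus^{N-1}(\partial X\cap B_r(x))\le C(N,v)r^{N-1}$ for $x\in B_1(p)$ and $0<r<1$;
\item[(ii)] $\haus^N(B_r(\partial X)\cap B_1(p))\le C(N,v)r$ for $0<r<1$;
\item[(iii)] $\R^N_+$ is the only tangent cone at each point of $\partial^*X$;
\item[(iv)] for each $0<\alpha<1$ there is a closed set $C_\alpha\subset\cS^{N-2}$, of Hausdorff dimension at most $N-2$, such that $X\setminus C_\alpha$ is a topological manifold with $C^\alpha$ charts and with boundary $\partial X\setminus C_\alpha$.
\end{itemize}
\end{theorem}

\subsection{Stability of the boundary}

The last statement combines \cite[Theorems 1.6 and 1.8]{BNS22}.

\begin{theorem}[Stability]\label{thm:stability}
Let $\RCD(K,N)$ spaces $(X_i,\dist_i,\haus^N,p_i)$ converge without collapse to $(X,\dist,\haus^N,p)$. Then:
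\begin{itemize}
\item[(i)] if $\partial^*X_i\cap B_2(p_i)=\emptyset$ for all $i$, then $\partial^*X\cap B_1(p)=\emptyset$;
\item[(ii)] $\haus^{N-1}\res\partial X_i\to\haus^{N-1}\res\partial X$ weakly.
\end{itemize}
\end{theorem}

We do not revisit the further results of \cite{BNS22} that concern limits of smooth manifolds.

\subsection{Plan of the paper}

Section \ref{sec:prelim} lists the facts we quote, all of which predate \cite{BNS22}. Section \ref{sec:slicing} finds boundary points. Section \ref{sec:propagation} passes to all scales and proves Theorem \ref{thm:main} (i) and (ii). Section \ref{sec:dirichlet} constructs $\Phi$, and Section \ref{sec:chart} proves Theorem \ref{thm:main} (iii). Section \ref{sec:global} proves Theorems \ref{thm:structure} and \ref{thm:stability}.

\section{Preliminaries}\label{sec:prelim}

For $N=1$ the spaces are intervals and circles \cite{KL16}, and all the statements are elementary. We therefore assume $N\ge2$ and put $n:=N-1$.

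A \emph{space} is a noncollapsed $\RCD(K,N)$ space; it is proper and geodesic. Integrals are taken against $\haus^N$, and $C$ denotes constants depending only on $N$. To \emph{rescale by $r$} is to replace $\dist$ with $\dist/r$. If $X_i\to Y$, a \emph{lift} of $y\in Y$ is a sequence $X_i\ni y_i\to y$. We pass to subsequences without relabeling.

\subsection{Noncollapsed spaces}

Set
\[
V(x,r):=\frac{\haus^N(B_r(x))}{\omega_Nr^N},\qquad\Theta(x):=\lim_{r\to0}V(x,r).
\]
\begin{itemize}
\item[(G1)] \emph{Bishop--Gromov and stratification} \cite{S06}, \cite[Corollary 1.7, Theorem 1.8]{DPG18}. If $K=-\kappa^2n$ with $\kappa\ge0$, then $V(x,R)\le e^{n\kappa R}V(x,r)$ for $r\le R$. One has $\Theta\le1$, with equality exactly at regular points. Moreover $\dim_H\cS^{N-2}\le N-2$.

\item[(G2)] \emph{Volume convergence} \cite[Theorems 1.2, 1.3, 1.6, Lemma 2.2]{DPG18}. Pointed spaces with a common $K$ and $\inf_iV(x_i,1)>0$ subconverge to a space in the pointed measured sense. Volume is continuous under Gromov--Hausdorff convergence of balls, and $\Theta$ is lower semicontinuous along convergent sequences. If $K_i\to0$ and $V(x_i,2)\to1$, then $B_1(x_i)$ converges to the Euclidean unit ball.

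\item[(G3)] \emph{Volume cones} \cite[Theorem 1.1]{DPG16}. If $K=0$ and $V(x,\cdot)$ is constant, then $X$ is a metric cone with vertex $x$. In particular it is isometric to each tangent cone at $x$.

\item[(G4)] \emph{Splitting} \cite{G13}, \cite[Lemma 1.21 and its proof]{ABS19}. Let $K=0$. If $u:X\to\R^n$ is harmonic and $\nabla u_k\cdot\nabla u_l=\delta_{kl}$, then $X=\R^n\times Z$ and $u$ is the projection. If $X=\R^n\times Z$ and $\inf_rV(x,r)>0$, then $Z$ is a noncompact $\RCD(0,1)$ space, so $X$ is $\R^N$ or $\R^N_+$ by \cite{KL16}.
\end{itemize}

At the vertex of a tangent cone at $x$, the ratio $V$ is constantly $\Theta(x)$. By (G4), a point therefore lies in $\partial^*X$ exactly when one of its tangent cones is $(\R^N_+,0)$. Hence $\Theta=1/2$ on $\partial^*X$, and by semicontinuity
\begin{equation}\label{eq:half}
\Theta\le1/2\quad\text{on $\partial X$ and at every limit of points $x_i\in\partial X_i$.}
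\end{equation}

We borrow the following term from \cite{BNS22}, and include the curvature bound in it to make it scale invariant.

\begin{definition}
A ball $B_r(x)\subset X$ is a \emph{$\delta$-boundary ball} if $X$ is $\RCD(-\delta r^{-2}n,N)$ and $\dist_{GH}(B_r(x),B_r^+(0))\le\delta r$.
\end{definition}

The ball $B_{16}(p)$ of Theorem \ref{thm:main} is a $256\delta$-boundary ball. If $B_R(p_i)\subset X_i$ are $\delta_i$-boundary balls with $\delta_i\to0$, then by (G2) the $X_i$ subconverge to a space whose ball of radius $R$ we identify with $B_R^+(0)$.

\subsection{Harmonic functions}

A function $f\in H^{1,2}_{\rm loc}(\Omega)$ is \emph{subharmonic} if $\int\nabla f\cdot\nabla\varphi\le0$ for all nonnegative $\varphi\in H^{1,2}$ with compact support in $\Omega$. It is \emph{harmonic} if $\pm f$ are subharmonic. The open set $\Omega$ may meet $\partial X$. On $\R^N_+$, harmonic means that the even reflection is harmonic in the classical sense. In the facts below $K\ge-n$ and radii are at most $16$.
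\begin{itemize}
\item[(H1)] \emph{Local estimates} \cite{R12,BB11,J14}. The Poincar\'e inequality
\[
\fint_B\Big|f-\fint_Bf\Big|\le Cr\Big(\fint_B|\nabla f|^2\Big)^{1/2}
\]
holds on $B=B_r(x)$. If $f$ is harmonic on $B_{2r}(x)$, then $\sup_B|f|+r\Lip(f|_B)\le C\fint_{B_{2r}(x)}|f|$. A nonnegative harmonic function that vanishes at a point vanishes near it.

\item[(H2)] \emph{Convergence} \cite[Theorems 4.2, 4.4, Proposition 4.12]{AH18}, \cite{AH17}. Let $(X_i,x_i)\to(Y,y)$ and $r<R$. A sequence bounded in $H^{1,2}(B_R(x_i))$ subconverges in $L^2$ on $B_r$ to an $H^{1,2}$ function. Uniformly bounded harmonic functions on $B_R(x_i)$ subconverge on $B_r$, uniformly and strongly in $H^{1,2}$, to a harmonic function. Conversely, along a subsequence, each harmonic function on $B_R(y)$ is such a limit of harmonic functions on $B_r(x_i)$. Under strong $H^{1,2}$ convergence, scalar products of gradients converge strongly in $L^1$.

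\item[(H3)] \emph{Bochner's inequality} \cite[Section 3.3]{G18}. Let $K=-\delta n$ with $\delta\ge0$, let $u:B_4(p)\to\R^n$ be harmonic and $L$-Lipschitz, and put $e:=\sum_{k,l}|\nabla u_k\cdot\nabla u_l-\delta_{kl}|$. Then $e\in H^{1,2}(B_2(p))$ and
\[
\int_{B_2(p)}\big(e^2+|\nabla e|^2\big)\le C(N,L)\Big(\delta+\int_{B_3(p)}e\Big).
\]
Indeed $|\nabla e|\le CL|\Hess u|$, and one tests $\frac12\Delta(|\nabla u_k|^2-1)\ge|\Hess u_k|^2+K|\nabla u_k|^2$ against a cutoff with bounded Laplacian \cite[Lemma 3.1]{MN19}.

\item[(H4)] \emph{Laplacian comparison} \cite{G15}. If $K=-\kappa^2n$ and $\rho=\dist(z,\cdot)$, then $\Delta\rho\le n\kappa\coth(\kappa\rho)$ weakly on $X\setminus\{z\}$.
\end{itemize}

\section{Slicing boundary balls}\label{sec:slicing}

In this section we show that a boundary ball contains the expected amount of boundary, up to a family of balls of small content.

\begin{theorem}\label{thm:slicing}
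Let $\eps>0$ and $\delta\le\delta(N,\eps)$. If $B_8(p)$ is a $\delta$-boundary ball, then
\[
\partial X\cap B_1(p)\subset G\cup\bigcup_jB_{r_j}(x_j),
\]
where
\begin{itemize}
\item[(i)] $G$ is a relatively closed subset of $\partial X\cap B_1(p)$, it is biLipschitz to a subset of $\R^n$, and $|\haus^n(G)-\omega_n|\le\eps$;
\item[(ii)] $x_j\in\partial X\cap B_1(p)$ and $\sum_jr_j^n\le\eps$.
\end{itemize}
In particular $\partial^*X$ meets $B_1(p)$ if $\delta\le\delta(N)$.
\end{theorem}

\begin{proof}
It suffices to take $\delta_i$-boundary balls $B_8(p_i)\subset X_i$ with $\delta_i\to0$ and to prove the conclusion along a subsequence. Let $\pi:\R^N_+\to\R^n$ be the projection. By (H1) and (H2) there are harmonic $L(N)$-Lipschitz maps $u_i:B_4(p_i)\to\R^n$ converging to $\pi$ uniformly and in $H^{1,2}$. By (H3) there are positive $\eta_i\to0$ with
\[
\int_{B_2(p_i)}\big(e_i^2+|\nabla e_i|^2\big)\le\eta_i^2 .
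\]

\textbf{Step 1: the covering.} Call $B_s(x)$ \emph{heavy} if $x\in B_1(p_i)$, $s\le1$ and
\[
\int_{B_s(x)}\big(e_i^2+|\nabla e_i|^2\big)>\eta_is^n .
\]
Vitali's lemma gives disjoint heavy balls $B_{s_j}(y_j)$ such that every heavy ball $B_s(x)$ satisfies
\begin{equation}\label{eq:vitali}
s\le2s_j\quad\text{and}\quad\dist(x,y_j)<3s_j\qquad\text{for some }j.
\end{equation}
By disjointness, $\sum_js_j^n\le\eta_i$. Let $G_i$ be the set of points of $\partial X_i\cap B_1(p_i)$ that are not the center of a heavy ball. It is relatively closed, and the balls $B_{3s_j}(y_j)$ cover the rest of $\partial X_i\cap B_1(p_i)$. Keep those that meet this set, recenter them on it and double their radii. This gives (ii) for large $i$.

\smallskip
\textbf{Step 2: blow-ups.} Suppose that $x_i\in B_1(p_i)$, $r_i\to0$, and no ball $B_s(x_i)$ with $s\ge r_i$ is heavy. We claim that the spaces rescaled by $r_i$ at $x_i$ subconverge to $\R^N$ or $\R^N_+$, and that $(u_i-u_i(x_i))/r_i$ converges to the projection onto $\R^n$.

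By (G1) and (G2), $V(x_i,s)\ge1/C$ for $s\le1$. So for $r_i\le s\le1$ and $s/2\le s'\le s$ the Poincar\'e inequality gives
\[
\Big|\fint_{B_{s'}(x_i)}e_i-\fint_{B_s(x_i)}e_i\Big|\le Cs\Big(\fint_{B_s(x_i)}|\nabla e_i|^2\Big)^{1/2}\le C\sqrt{\eta_is}.
\]
Summing over dyadic scales, $\fint_{B_s(x_i)}e_i\le C\sqrt{\eta_i}$ for all $s\in[r_i,1]$. By (H2), the rescaled maps subconverge to a harmonic map with orthonormal gradients, defined on a whole $\RCD(0,N)$ space with $V\ge1/C$. The claim follows from (G4).

\smallskip
\textbf{Step 3: $u_i$ is $(1+o(1))$-biLipschitz on $G_i$.} Otherwise there are distinct $x_i,x_i'\in G_i$ such that, with $r_i:=\dist(x_i,x_i')$, the ratio $|u_i(x_i)-u_i(x_i')|/r_i$ stays away from $1$. If $r_i\to0$, pass to the limit of Step 2. If not, pass to the limit without rescaling. In both cases \eqref{eq:half} puts the two limit points on the boundary of a half space. The projection is an isometry there, which is a contradiction.

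\smallskip
\textbf{Step 4: $u_i(G_i)$ almost fills the unit ball.} Define a set of bad values by
\[
E_i:=u_i\big(\cS^{N-2}\cap B_1(p_i)\big)\cup\bigcup_jB_{(3L+2)s_j}(u_i(y_j))\subset\R^n .
\]
Then $\haus^n(E_i)\le C\eta_i$. By \eqref{eq:vitali},
\begin{equation}\label{eq:light}
\text{if $z\notin E_i$ and $|u_i(x)-z|\le s$, then $B_s(x)$ is not heavy.}
\end{equation}
Say that a pair $(x,r)$ is \emph{adapted to $z$} if
\[
|u_i(x)-z|\le r\quad\text{and}\quad V(x,r)\le3/4 .
\]

We claim that there is $\bar r>0$ such that, for all large $i$, the following holds. If $z\notin E_i$, $x\in B_1(p_i)$, $r\le\bar r$ and $(x,r)$ is adapted to $z$, then so is $(x',r/2)$ for some $x'\in B_{2r}(x)$.

If not, along a subsequence there are counterexamples $z_i,x_i,r_i$ with $r_i\to0$. By \eqref{eq:light}, Step 2 applies to them. The base point of the limit has $V(\cdot,1)\le3/4$. So the limit is $\R^N_+$, and the base point is $(0,h)$ with $h<1$. Let $\zeta$ be a limit of $(z_i-u_i(x_i))/r_i$. The point $(\zeta,0)$ lies within $\sqrt2$ of $(0,h)$, projects to $\zeta$, and has $V\equiv1/2$. Its lifts can therefore serve as $x'$ for large $i$. This proves the claim.

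Fix $t<1$, and then $r_0\le\bar r$ with $t+5r_0<1$. Let $i$ be large and $z\in B_t(0)\setminus E_i$. Lifting $(z,0)$ gives $x_0\in B_{t+r_0}(p_i)$ with $(x_0,r_0)$ adapted to $z$; by compactness, how large $i$ must be does not depend on $z$. The claim now gives adapted pairs $(x_k,r_k)$ with $r_k=2^{-k}r_0$ and $x_k\in B_{t+5r_0}(p_i)$. The $x_k$ converge to a point $x\in B_1(p_i)$ with $u_i(x)=z$ and $\dist(x,x_k)\le4r_k$.

If $x$ were regular, volume convergence would give $V(x_k,r_k)\to1$. So $x$ is singular. As $z\notin E_i$, we have $x\notin\cS^{N-2}$, that is, $x\in\partial^*X_i$. By \eqref{eq:light}, $x\in G_i$. We have shown that
\[
B_t(0)\setminus E_i\subset u_i(G_i)\subset B_{1+o(1)}(0)
\]
for large $i$. Since $t<1$ is arbitrary, Step 3 gives $\haus^n(G_i)\to\omega_n$.
\end{proof}

\begin{corollary}\label{cor:bdryconv}
Suppose that $K_i\to0$ and that balls $B_R(x_i)\subset X_i$ converge to $B_R^+(y)$. A point of $B_R^+(y)$ that is a subsequential limit of points of $\partial X_i$ lies in $\partial\R^N_+$. Conversely, every point of $\partial\R^N_+\cap B_R^+(y)$ has a lift in $\partial X_i$.
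\end{corollary}

\begin{proof}
The first assertion is \eqref{eq:half}. For the second, apply Theorem \ref{thm:slicing} to balls of arbitrarily small fixed radius around any lift.
\end{proof}

\section{Propagation of flatness and boundary rectifiability}\label{sec:propagation}

We now show that a boundary ball looks like a half space at every boundary point and every smaller scale. This allows Theorem \ref{thm:slicing} to be iterated.

\begin{theorem}\label{thm:propagation}
Let $\eps>0$ and $\delta\le\delta(N,\eps)$. If $B_{16}(p)$ is a $\delta$-boundary ball, then $B_r(x)$ is an $\eps$-boundary ball for all $x\in\partial X\cap B_8(p)$ and $0<r\le8$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:slicing} we may assume $\eps$ so small that every $\eps$-boundary ball meets $\partial^*X$. Suppose the statement fails at points $x_i\in\partial X_i\cap B_8(p_i)$, with $\delta_i\to0$. By \eqref{eq:half}, the $x_i$ subconverge to a point of $\partial\R^N_+$. Hence $V(x_i,1)\to1/2$, and the supremum of the failing radii at $x_i$ tends to $0$. Choose a failing radius $r_i$ larger than half this supremum. Then $B_{2r_i}(x_i)$ is an $\eps$-boundary ball and $B_{r_i}(x_i)$ is not.

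For fixed $R>0$, (G1) gives
\[
V(x_i,1)-o(1)\le V(x_i,Rr_i)\le\Theta(x_i)+o(1)\le\tfrac12+o(1).
\]
So the spaces rescaled by $r_i$ subconverge to an $\RCD(0,N)$ space $(Y,y)$ with $V(y,\cdot)\equiv1/2$. Since $B_2(y)$ is an $\eps$-boundary ball, there is a point $q\in\partial^*Y$.

The monotone function $V(q,\cdot)$ tends to $1/2$ at $0$. It also tends to $1/2$ at infinity, because that limit does not depend on the center. By (G3), $Y$ is isometric to the tangent cone $\R^N_+$ at $q$. As $\Theta(y)=1/2$, the point $y$ lies on $\partial\R^N_+$. Thus $B_{r_i}(x_i)$ is an $\eps$-boundary ball for large $i$, a contradiction.
\end{proof}

Together with Theorem \ref{thm:slicing}, the next statement proves all of Theorem \ref{thm:main} except (iii).

\begin{corollary}\label{cor:ahlfors}
Let $\eps>0$ and $\delta\le\delta(N,\eps)$, and let $B_{16}(p)$ be a $\delta$-boundary ball. For $x\in\partial X\cap B_6(p)$ and $0<r\le1$, the set $\partial X\cap B_r(x)$ is $n$-rectifiable and
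\[
\big|\haus^n(\partial X\cap B_r(x))-\omega_nr^n\big|\le\eps\omega_nr^n .
\]
\end{corollary}

\begin{proof}
Fix a small $\sigma\le2^{-n}$. By Theorem \ref{thm:propagation}, for small $\delta$ the conclusion of Theorem \ref{thm:slicing} holds with error $\sigma$, after rescaling, on every ball of radius at most $1$ centered on $\partial X\cap B_8(p)$. Apply it to $B_r(x)$, then to each ball that it produces, and so on. The radii at least halve at each generation, so all centers stay in $B_{2r}(x)\subset B_8(p)$.

The balls of generation $k$ satisfy $\sum r_j^n\le\sigma^kr^n$. Hence the points that lie in a ball of every generation form an $\haus^n$-null set. The rest of $\partial X\cap B_r(x)$ is covered by the countably many sets $G$. This proves rectifiability, and
\[
(\omega_n-\sigma)r^n\le\haus^n(\partial X\cap B_r(x))\le(\omega_n+\sigma)r^n\sum_{k\ge0}\sigma^k .\qedhere
\]
\end{proof}

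We also need balls whose centers are not on the boundary.

\begin{corollary}\label{cor:allballs}
Let $B_{16}(p_i)$ be $\delta_i$-boundary balls with $\delta_i\to0$. Let $x_i\in B_3(p_i)$ and $0<r_i\le1$. Then the balls $B_{r_i}(x_i)$, rescaled by $r_i$, subconverge to $B_1^+(y)$ for some $y\in\R^N_+$.
\end{corollary}

\begin{proof}
Let $q_i\in\partial X_i$ be nearest to $x_i$. By Theorem \ref{thm:slicing}, $t_i:=\dist(x_i,q_i)<4$. If $t_i\le2r_i$, apply Theorem \ref{thm:propagation} to $B_{4r_i}(q_i)$. If $t_i>2r_i$, apply it to $B_{2t_i}(q_i)$. Then $B_{t_i}(x_i)$, rescaled by $t_i$, subconverges to a ball of $\R^N_+$, which misses $\partial\R^N_+$ by Corollary \ref{cor:bdryconv}. So $V(x_i,t_i)\to1$, and $V(x_i,2r_i)\to1$ by (G1). By (G2), the limit at scale $r_i$ is a Euclidean unit ball, which is $B_1^+(y)$ for any $y$ with $y_N\ge1$.
\end{proof}

\section{A harmonic function vanishing on the boundary}\label{sec:dirichlet}

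This section constructs the map from which the chart is made. Here and in Section \ref{sec:chart}, $B_{16}(p)$ is a $\delta$-boundary ball with $\delta\le\delta(N)$. In particular $\partial X$ meets $B_1(p)$, and Corollary \ref{cor:ahlfors} holds with $\eps=1/2$. We write $\dist_{\partial X}$ for the distance to $\partial X$.

\begin{proposition}\label{prop:Phi}
Let $0<\eta<1/8$ and $\delta\le\delta(N,\eta)$. There is a continuous map $\Phi=(u,b):B_4(p)\to\R^n\times[0,\infty)$ such that
\begin{itemize}
\item[(i)] $u$ is harmonic with $u(p)=0$, while $b$ vanishes on $\partial X$ and is harmonic off $\partial X$;
\item[(ii)] $|\Phi(p)|\le\eta$, $\big||\Phi(x)-\Phi(y)|-\dist(x,y)\big|\le\eta$ on $B_4(p)$, and every point of $B_2^+(0)$ is within $\eta$ of a point of $\Phi(B_2(p))$.
\end{itemize}
\end{proposition}

The issue is to keep the Dirichlet condition in the limit. For this we use a Riesz potential of the boundary measure as a barrier, as in Bourgain's estimate for harmonic measure \cite{B87}.

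\begin{lemma}[Decay at the boundary]\label{lem:decay}
There is $\beta=\beta(N)>0$ with the following property. Let $B_r(x)\subset B_5(p)$ with $r\le5$, and let $f:B_r(x)\to[0,1]$ be subharmonic off $\partial X$ and zero near $\partial X$. Then, for $0<\sigma<1$,
\[
f\le C\Big(\frac{\dist_{\partial X}}{\sigma r}\Big)^\beta\qquad\text{a.e.\ on }B_{(1-\sigma)r}(x).
\]
\end{lemma}

\begin{proof}
We show that there is $c=c(N)>0$ such that
\begin{equation}\label{eq:decay}
\operatorname*{ess\,sup}_{B_t(q)}f\le(1-c)\operatorname*{ess\,sup}_{B_{5t}(q)}f
\end{equation}
whenever $q\in\partial X$, $t\le1/5$ and $B_{5t}(q)\subset B_r(x)$. The lemma follows by iterating \eqref{eq:decay} from $5t=\sigma r/5$, since it is trivial where $\dist_{\partial X}\ge\sigma r/5$.

Rescale so that $t=1$, and normalize $f$ to have essential supremum $1$ on $B_5(q)$. Put
\[
\mu:=\haus^n\res(\partial X\cap B_1(q)),\qquad s:=n-\tfrac12,\qquad U(y):=\int\dist(y,z)^{-s}\,d\mu(z).
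\]
By Corollary \ref{cor:ahlfors}, the mass $m$ of $\mu$ is at least $1/C$, and $\mu(B_\rho(y))\le C\rho^n$ for all $y$ and $\rho$. Since $s<n$, summing over dyadic annuli gives $U\le C_0(N)$ everywhere. For $\rho=\dist(z,\cdot)$ and small $\delta$, (H4) gives
\[
\Delta\rho^{-s}=s\rho^{-s-2}\big(n+\tfrac12-\rho\Delta\rho\big)\ge0\qquad\text{on }\{0<\rho<6\}.
\]
So $U$ is locally Lipschitz and subharmonic on $B_5(q)\setminus\partial X$.

Let $W:=(U-3^{-s}m)/C_0$. Then $W\le1$ everywhere, $W\le0$ outside $B_4(q)$, and $W\ge(2^{-s}-3^{-s})m/C_0\ge c$ on $B_1(q)$. Hence $g:=(f+W-1)_+$ has compact support in $B_5(q)\setminus\partial X$, where $f+W$ is subharmonic. Testing with $g$ gives $\int|\nabla g|^2\le0$. So $g=0$, which proves \eqref{eq:decay}.
\end{proof}

\begin{lemma}\label{lem:compact}
Let $\delta_i\to0$, and let balls $B_{r_i}(x_i)\subset B_5(p_i)$ with $r_i\le5$ converge after rescaling to $B_1^+(y)$. Let $f_i\ge0$ be uniformly bounded continuous functions on these balls, zero on $\partial X_i$ and harmonic off $\partial X_i$. Then the $f_i$ subconverge locally uniformly to a continuous function that is zero on $\partial\R^N_+$ and harmonic off $\partial\R^N_+$.
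\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:decay} to $(f_i-\tau)_+$ and let $\tau\downarrow0$. After rescaling, $f_i$ is at most a fixed multiple of $\dist_{\partial X_i}^\beta$ on each smaller concentric ball. Together with the gradient estimate (H1) off $\partial X_i$, this gives local equicontinuity. The limit has the stated properties by Corollary \ref{cor:bdryconv} and (H2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Phi}]
\textbf{Step 1: construction of $b$.} For $t>0$ put $\Omega_t:=B_5(p)\cap\{\dist_{\partial X}>t\}$. Let $b_t$ minimize the Dirichlet energy among functions in $H^{1,2}(B_6(p))$ that equal $(\dist_{\partial X}-t)_+$ a.e.\ outside $\Omega_t$. By truncation and the direct method, such a minimizer exists with $0\le b_t\le7$. It is harmonic in $\Omega_t$, and its energy is at most $\haus^N(B_6(p))\le C$.

It is also subharmonic in $B_5(p)$. Indeed, if $\varphi\ge0$ has compact support there, then $(b_t-\tau\varphi)_+$ is a competitor for $\tau>0$. So the energy of $b_t$ is at most that of $b_t-\tau\varphi$, and we let $\tau\downarrow0$.

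Lemma \ref{lem:decay} thus applies to $b_t$, uniformly in $t$. Along a sequence $t\to0$, the $b_t$ converge weakly in $H^{1,2}(B_6(p))$ and locally uniformly in $B_5(p)\setminus\partial X$. In $B_5(p)$, the limit $b$ is harmonic off $\partial X$ and extends continuously by zero to $\partial X$. Moreover $0\le b\le7$, its energy is at most $C$, and $b=\dist_{\partial X}$ a.e.\ outside $B_5(p)$.

\smallskip
\textbf{Step 2: closeness to the identity.} Take a sequence with $\delta_i\to0$, and let $b_i$ be given by Step 1. By Corollary \ref{cor:bdryconv}, $\dist_{\partial X_i}\to y_N$ uniformly on $B_6(p_i)$. By (H2), the $b_i$ subconverge in $L^2$ to some $b_\infty\in H^{1,2}(B^+_{11/2}(0))$ that equals $y_N$ outside $B_5^+(0)$. Inside $B_5^+(0)$, Lemma \ref{lem:compact} applies. So the odd reflection of $b_\infty-y_N$ is a harmonic function in $H^{1,2}_0$ of a Euclidean ball, and therefore vanishes.

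Thus $b_i\to y_N$ uniformly on $B_4(p_i)$. By (H2) there are harmonic maps $u_i\to\pi$, uniformly on $B_4(p_i)$, and we subtract constants so that $u_i(p_i)=0$. Then $(u_i,b_i)$ converges uniformly to the identity, and (ii) holds for large $i$.
\end{proof}

\section{Charts up to the boundary}\label{sec:chart}

We first prove that $\Phi$ is a biH\"older chart. We then modify its last component to obtain Theorem \ref{thm:main} (iii).

\begin{theorem}\label{thm:chart}
Let $0<\gamma<1/2$, $\eta\le\eta(N,\gamma)$ and $\delta\le\delta(N,\gamma,\eta)$. The map $\Phi=(u,b)$ of Proposition \ref{prop:Phi} satisfies:
\begin{itemize}
\item[(i)] $\frac14\dist(x,y)^{1+\gamma}\le|\Phi(x)-\Phi(y)|\le3\,\dist(x,y)^{1-\gamma}$ if $x\in B_3(p)$ and $\dist(x,y)<1$;
\item[(ii)] $B_2^+(0)\subset\Phi(B_3(p))$;
\item[(iii)] $\Phi$ maps $B_1(p)$ homeomorphically onto an open subset of $\R^N_+$, and $b>0$ on $B_1(p)\setminus\partial X$.
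\end{itemize}
\end{theorem}

\subsection{The iteration step}

Fix a small $\theta>0$. We say that an invertible $N\times N$ matrix $A$ \emph{straightens} $B_r(x)$ if
\begin{equation}\label{eq:straight}
\tfrac12\dist(y,z)-\theta^2r\le|A\Phi(y)-A\Phi(z)|\le2\dist(y,z)+\theta^2r\qquad\text{for all }y,z\in B_r(x),
\end{equation}
and if, in case the ball meets $\partial X$, it has the block form $\operatorname{diag}(A',\lambda)$ with $A'$ of size $n\times n$ and $\lambda>0$.

\begin{lemma}\label{lem:step}
Let $\theta\le\theta(N)<1/12$ and $\delta\le\delta(N,\theta)$. Let $\Phi:B_4(p)\to\R^N_+$ be continuous and satisfy Proposition \ref{prop:Phi} (i). Suppose that $A$ straightens $B_r(x)$, where $x\in B_3(p)$ and $r\le1$.
\begin{itemize}
\item[(a)] For each $x'\in B_{r/2}(x)$ there is a matrix $T$ with $\|T\|,\|T^{-1}\|\le3$ such that $TA$ straightens $B_{\theta r}(x')$.
\item[(b)] If $w\in\R^N_+$ and $|A(w-\Phi(x))|\le r/8$, then $|A(w-\Phi(x'))|\le\theta r/24$ for some $x'\in B_{r/2}(x)$.
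\end{itemize}
\end{lemma}

\begin{proof}
Fix $\theta$ and take a sequence of counterexamples with $\delta_i\to0$. Rescale by $r_i$. By Corollary \ref{cor:allballs} we may assume $B_1(x_i)\to B_1^+(y)$. We may also assume that either all of these balls meet $\partial X_i$ or none does. Pick $o_i\in B_1(x_i)$, on $\partial X_i$ in the first case, and set
\[
\Psi_i:=r_i^{-1}A_i\big(\Phi_i-\Phi_i(o_i)\big).
\]
By \eqref{eq:straight}, $|\Psi_i|\le5$.

\smallskip
\textbf{Step 1: the limit map.} In the first case, the first $n$ components of $\Psi_i$ are harmonic and the last is a positive multiple of $b_i$. By (H2) and Lemma \ref{lem:compact}, the $\Psi_i$ subconverge locally uniformly to a map $\Psi:B_1^+(y)\to\R^N_+$. Write $\bar z$ for the reflection of $z$ across $\partial\R^N_+$. The rule $\Psi(\bar z)=\overline{\Psi(z)}$ extends $\Psi$ harmonically to the Euclidean ball $B_1(y)$. In the second case all components are harmonic, and $B_1^+(y)=B_1(y)$ by Corollary \ref{cor:bdryconv}, so we again get a harmonic limit $\Psi$ on $B_1(y)$.

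In both cases $|D^2\Psi|\le C$ on $B_{3/4}(y)$, with $C$ independent of $\theta$. Let $z\in B^+_{2/3}(y)$, and let $\xi$ be a unit vector with $\xi_N\ge0$. The limit of \eqref{eq:straight} at the points $z$ and $z+\theta\xi$, together with Taylor's formula, gives
\[
\tfrac12-C\theta\le|D\Psi(z)\xi|\le2+C\theta .
\]
By linearity in $\xi$ and by reflection, for $\theta\le\theta(N)$ we get
\begin{equation}\label{eq:three}
\|D\Psi\|\le3\quad\text{and}\quad\|(D\Psi)^{-1}\|\le3\qquad\text{on }B_{2/3}(y).
\end{equation}

\smallskip
\textbf{Step 2: proof of (a).} Suppose (a) fails at points $x_i'\to y'$. If the balls $B_\theta(x_i')$ meet $\partial X_i$ along a subsequence, then $y'_N\le\theta$, and we let $z$ be the projection of $y'$ onto $\partial\R^N_+$. Otherwise we let $z=y'$. Put $T:=D\Psi(z)^{-1}$.

When the balls $B_\theta(x_i')$ meet $\partial X_i$, the symmetry of $\Psi$ makes $T$ block diagonal. Its last entry is positive because $\Psi_N\ge0$ on $B_1^+(y)$. So $TA_i$ has the required form.

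On the closed ball $\bar B_\theta(y')$ we have $\|T\,D\Psi-\mathrm{Id}\|\le C\theta\le1/2$, so $T\Psi$ is $2$-biLipschitz there. By uniform convergence, $T\Psi_i$ satisfies the same bounds on $B_\theta(x_i')$ up to an additive error tending to $0$. Once this error is below $\theta^3$, the matrix $TA_i$ straightens that ball, a contradiction.

\smallskip
\textbf{Step 3: proof of (b).} Suppose (b) fails for points $w_i$. The points $r_i^{-1}A_i(w_i-\Phi_i(o_i))$ subconverge to some $w'$ with $|w'-\Psi(y)|\le1/8$. By \eqref{eq:three}, the segment from $\Psi(y)$ to $w'$ is the image under $\Psi$ of a path that starts at $y$ and has length at most $3/8$. Its endpoint $y'$ satisfies $\Psi(y')=w'$.

If $y'_N<0$, we are in the first case of Step 1, and $0\le w'_N=\Psi_N(y')\le0$. Then $\bar y'$ is another preimage of $w'$, no farther from $y$. So we may take $y'\in B^+_{1/2}(y)$. Its lifts satisfy the conclusion of (b) for large $i$, a contradiction.
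\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chart}]
Choose $\theta\le\theta(N)$ with $3\le\theta^{-\gamma}$, and let $\eta\le\theta^2$. Then $A_0=\mathrm{Id}$ straightens $B_1(x)$ for every $x\in B_3(p)$.

(i). Iterating Lemma \ref{lem:step} (a) with $x'=x$ gives matrices $A_k$ that straighten $B_{\theta^k}(x)$ and satisfy $\|A_k^{\pm1}\|\le3^k$. Let $d:=\dist(x,y)\in[\theta^{k+1},\theta^k)$. Then \eqref{eq:straight} gives $d/4\le|A_k(\Phi(x)-\Phi(y))|\le3d$. Since $3^k\le d^{-\gamma}$, (i) follows.

(ii). Given $w\in B_2^+(0)$, choose $x_0\in B_2(p)$ with $|w-\Phi(x_0)|\le1/8$. Applying (b) and (a) alternately, we get points $x_k$ and matrices $A_k$ straightening $B_{\theta^k}(x_k)$, with
\[
\dist(x_k,x_{k+1})<\theta^k/2,\qquad\|A_k^{-1}\|\le3^k,\qquad|A_k(w-\Phi(x_k))|\le\theta^k/8 .
\]
The $x_k$ stay in $B_{8/3}(p)$ and converge. Since $|w-\Phi(x_k)|\le(3\theta)^k$, their limit is mapped to $w$.

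(iii). By (i) and Proposition \ref{prop:Phi} (ii), $\Phi$ is a homeomorphism of $B_3(p)$ onto its image. This image contains $B_2^+(0)$, which contains $\Phi(B_1(p))$. Hence $\Phi$ maps open subsets of $B_1(p)$ to open subsets of $\R^N_+$. In particular $b$ vanishes on no nonempty open subset of $B_1(p)$. By (H1), it has no zero in $B_1(p)\setminus\partial X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (iii)}

We may assume $\eps<1/2$. Put $d_0:=64^{-2/\eps}$ and $\tau:=\eps^2d_0/3$. For $0<\gamma<1/2$ let
\[
a:=\frac1{1-\gamma},\qquad P(z',z_N):=(z',z_N^a).
\]
The map $P$ is a homeomorphism of $\R^N_+$. Fix $\gamma$ so small that $(1+\gamma)a\le1+\eps/2$ and $|P(z)-z|\le\tau$ on $B_5^+(0)$. Take $\Phi$ as in Theorem \ref{thm:chart} with $\eta\le\tau$, and define
\[
F:=P\circ\Phi=(u,b^a).
\]
The assertions on $F(p)$ follow from Proposition \ref{prop:Phi}. Theorem \ref{thm:chart} (iii) gives (c) and the equality in (b).

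If $w\in B^+_{1-2\eps}(0)$, then $P^{-1}(w)\in B_2^+(0)$, so $w=P(\Phi(x))$ for some $x\in B_3(p)$. This point satisfies $\dist(x,p)\le|w|+3\tau<1$. This proves (d) and the rest of (b). It remains to prove (a).

\smallskip
\textbf{Upper bound.} By (H1), $u$ is $C$-Lipschitz on $B_2(p)$. By Theorem \ref{thm:chart} (i) and the bound $b\le5$, we have $b\le C\dist_{\partial X}^{1-\gamma}$ on $B_3(p)$. For $x\in B_2(p)\setminus\partial X$, apply (H1) on the ball of radius $\dist_{\partial X}(x)/3<1$ around $x$. This bounds the local Lipschitz constant of $b$ by $\lip b\le C\dist_{\partial X}^{-\gamma}$. Since $(1-\gamma)(a-1)=\gamma$,
\[
\lip(b^a)=a\,b^{a-1}\lip b\le C\qquad\text{on }B_2(p)\setminus\partial X .
\]
Now $b^a$ is continuous and vanishes on $\partial X$, and geodesics between points of $B_1(p)$ stay in $B_2(p)$. So $b^a$ is $C$-Lipschitz on $B_1(p)$.

\smallskip
\textbf{Lower bound.} Let $x,y\in B_1(p)$ and $d:=\dist(x,y)$. Suppose first that $d\le d_0$. By Theorem \ref{thm:chart} (i), one of $|u(x)-u(y)|$ and $|b(x)-b(y)|$ is at least $d^{1+\gamma}/8$. Since $|s^a-t^a|\ge|s-t|^a$ for $s,t\ge0$,
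\[
|F(x)-F(y)|\ge\big(d^{1+\gamma}/8\big)^a\ge d^{1+\eps/2}/64\ge d^{1+\eps}.
\]
If instead $d_0<d<2$, then $d^\eps\le2^\eps\le1+\eps$, and
\[
|F(x)-F(y)|\ge d-3\tau\ge(1-\eps^2)d\ge(1-\eps)d^{1+\eps}.
\]
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Global structure and stability}\label{sec:global}

We now pass from boundary balls to arbitrary noncollapsed balls. We will use the following remark repeatedly. Let $X_i\to X$, let $x\in\partial^*X$ have a lift $x_i$, and let $\delta>0$. Then there are arbitrarily small $\rho$ such that $B_{16\rho}(x)$ is a $\delta$-boundary ball, and so is $B_{16\rho}(x_i)$ for all large $i$.

\subsection{Volume estimates and structure}

Let $\cov(E,s)$ be the least number of balls of radius $s$ that cover $E$. The next proof absorbs a set of codimension two by compactness, a device used for elliptic equations in \cite{HHL98}.

\begin{proposition}\label{prop:cover}
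In the setting of Theorem \ref{thm:structure}, for $x\in B_2(p)$ and $0<s\le r\le1$,
\[
\cov(\partial X\cap B_r(x),s)\le C(N,v)(r/s)^n .
\]
\end{proposition}

\begin{proof}
Let $\mathcal M$ be the class of pointed $\RCD(-n,N)$ spaces $(X,x)$ such that $V(y,\rho)\ge v'$ whenever $\dist(x,y)+\rho\le4$. By (G1), for a suitable $v'=v'(N,v)>0$ it contains the space of the statement, rescaled by $r$ and pointed at $x$. The class is preserved if we move the base point within $B_2(x)$ and rescale by $\rho\le1/2$. Set
\[
M(t):=\sup\big\{s^n\cov(\partial X\cap B_1(x),s):(X,x)\in\mathcal M,\ t\le s\le1\big\}.
\]
By (G1), $M(t)$ is finite for $t>0$. We must show that it is bounded. If not, there are $t_i\le s_i$ and $(X_i,x_i)\in\mathcal M$ with
\[
s_i^n\cov(\partial X_i\cap B_1(x_i),s_i)\ge M(t_i)/2\to\infty .
\]
Necessarily $s_i\to0$. We may assume $(X_i,x_i)\to(Y,y)$.

The set $Z:=\bar B_1(y)\cap\{\Theta\le1/2\}$ is compact and lies in $\partial^*Y\cup\cS^{N-2}$, and $\haus^n(\cS^{N-2})=0$. So $Z$ is covered by finitely many open balls $B_\rho(z)$ with $z\in Z$, of two kinds. For a ball of the first kind, Corollary \ref{cor:ahlfors} applies with $\eps=1/2$, after rescaling, to the lifted ball $B_{16\rho}(z_i)$ for large $i$. The balls of the second kind satisfy $\sum\rho^n\le4^{-n}$. By \eqref{eq:half}, the lifted balls $B_\rho(z_i)$ cover $\partial X_i\cap B_1(x_i)$ for large $i$.

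Consider the quantity $s_i^n\cov(\partial X_i\cap B_\rho(z_i),s_i)$. For a ball of the first kind it is at most $C\rho^n$, as one sees by applying Corollary \ref{cor:ahlfors} at the points of a maximal $s_i$-separated set. For a ball of the second kind it is at most $M(t_i)\rho^n$, because $t_i\le s_i/\rho\le1$. Summing,
\[
M(t_i)/2\le C'+M(t_i)/4
\]
with $C'$ independent of $i$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
By Corollary \ref{cor:ahlfors}, $\partial X$ is rectifiable near each point of $\partial^*X$. By \eqref{eq:half}, the rest of $\partial X$ lies in the $\haus^n$-null set $\cS^{N-2}$. Letting $s\to0$ in Proposition \ref{prop:cover} completes (i).

The same proposition covers $\partial X\cap B_2(p)$ by $C(N,v)r^{-n}$ balls of radius $r$. Their doubles cover $B_r(\partial X)\cap B_1(p)$, and each has volume at most $Cr^N$. This is (ii).

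Part (iii) follows from Theorem \ref{thm:propagation}, since $\eps$ there is arbitrary.

For (iv), Theorem \ref{thm:main} gives an $\alpha$-biH\"older chart around each point of $\partial^*X$, in which $\partial X$ corresponds to $\partial\R^N_+$. Each regular point has a neighborhood that misses $\partial X$ and is $\alpha$-biH\"older to an open subset of $\R^N$. This is the known interior theorem \cite[Appendix 1]{CC97}, \cite[Theorem 4.11]{KM21}, which we use only here. Let $C_\alpha$ be the complement of the union of all these neighborhoods.
\end{proof}

\subsection{Convergence of boundaries}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
By Theorem \ref{thm:slicing} and the remark opening this section, every point of $\partial^*X$ has a lift in $\partial^*X_i$. This proves (i).

For (ii), put $\mu_i:=\haus^n\res\partial X_i$ and $\mu:=\haus^n\res\partial X$. By Theorem \ref{thm:structure} (i), the $\mu_i$ subconverge to a measure $\nu$ that is locally bounded by a multiple of $\haus^n$. By \eqref{eq:half}, $\nu$ is concentrated on $\partial^*X\cup\cS^{N-2}$. Hence $\nu=h\mu$ for some density $h$.

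Fix $x\in\partial^*X$ and a lift $x_i\in\partial X_i$. Given $\eps>0$, Corollary \ref{cor:ahlfors} yields $\rho>0$ such that, for large $i$ and all $r\le\rho$, both $\mu_i(B_r(x_i))$ and $\mu(B_r(x))$ differ from $\omega_nr^n$ by at most $\eps\omega_nr^n$. Therefore $\nu(B_r(x))/\mu(B_r(x))\to1$ as $r\to0$. The same corollary shows that $\mu$ is doubling near $x$, so Lebesgue differentiation gives $h=1$ $\mu$-almost everywhere. Every subsequential limit thus equals $\mu$.
\end{proof}

\end{document}
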